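\documentclass[a4paper, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bNb}{\overline{\mathbf{N}}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\nb}{\bar{n}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theor}{Theorem}
\newtheorem*{question}{Question}

\begin{document}
\title[Finite slope and overconvergence]{Finite slope and the radius of overconvergence of $p$-adic automorphic forms}
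\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An overconvergent modular eigenform of integral weight has finite slope exactly when it converges far enough into the supersingular annuli. We prove an analogue of this criterion of Buzzard and Calegari for definite groups of any rank and for every $p$-adic weight. At $p$ the group may be any product of restrictions of scalars of split groups for which $p$ is good. To each weight we attach explicit polydiscs, indexed by a real vector space with a family of walls. Forms of finite slope converge on all of them. At small tame level, $U_p$ is injective on the forms converging on one of these polydiscs if and only if its index lies on no wall. The injectivity is a local statement, valid in every $p$-adic Banach representation. We also show that the forms of finite slope are dense for a residual set of weights in the closure of the algebraic weights.
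\end{abstract}
\maketitle

\section{Introduction}
The operator $U_p$ improves the overconvergence of a $p$-adic modular form, so an eigenform with non-zero eigenvalue can be analytically continued. It is less obvious that forms in the kernel of $U_p$ cannot be. The second assertion below is due to Buzzard and Calegari \cite{BC, Cal}. In it, $r$ bounds the valuation of the Hasse invariant.

\begin{theor}
Let $f$ be a non-zero overconvergent modular form of integral weight. If $f$ is a $U_p$-eigenform of finite slope, then it is $r$-overconvergent for all $r<p/(p+1)$. If $U_pf=0$, then it is not $r$-overconvergent for any $r>1/(p+1)$.
\end{theor}

This was the tool with which they proved the first cases of the properness of the eigencurve. Hattori \cite{Hat} carried their method over to Hilbert modular forms of integral weight, when $p$ is unramified with residue degrees at most two. After Diao and Liu \cite{DL} had proved properness of the eigencurve by $p$-adic Hodge theory, Ye \cite{Ye} extended the method to elliptic modular forms of arbitrary weight. These works all concern $\GL_2$ and use the geometry of its Shimura varieties. We know of no earlier criterion of this kind when the root system has a component of rank at least two.

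Here we prove one for the overconvergent automorphic forms on groups compact at infinity introduced by Buzzard \cite{Bu}, Chenevier \cite{Ch} and Loeffler \cite{Lo2}. It is deduced from Theorem \ref{local}, which holds for any Banach representation of the $p$-adic group, with no assumption of admissibility. That theorem therefore applies also to the completed cohomology groups of Emerton \cite{Em}, in every degree.

For smooth representations, the corresponding statement is that Iwahori-fixed vectors inject into the Jacquet module. This is a theorem of Borel and Casselman \cite{Bo}, extended to ramified characters by Roche \cite{Ro}. Our analytic groups are modelled on Roche's, with the conductor of a character replaced by a real number measuring its radius of analyticity. We move along a ray in the apartment and cross one wall at a time, as Moy and Prasad \cite{MP} and Kim and Yu \cite{KY} do for smooth types. The new ingredient is the statement for $\SL_2$ which is needed at each wall, Proposition \ref{rankone}.

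\subsection{The problem in higher rank}
Let $\mathscr{G}/\Q$ be a connected reductive group with $\mathscr{G}(\R)$ compact. An overconvergent form for $\mathscr{G}$ gives rise to locally analytic functions on a unipotent subgroup $\Nb$ of $\mathscr{G}(\Q_p)$. Its radius of overconvergence is a polydisc on which these functions are analytic, so there is one radius for each root.

\begin{question}
Given a weight $\kappa$, is there a polydisc on which all finite slope forms of weight $\kappa$ converge, but on which no non-zero form of weight $\kappa$ in the kernel of $U_p$ converges?
\end{question}

Theorem \ref{global} shows that the answer is yes for every $\kappa$, when $\mathscr{G}_{\Q_p}$ is a product of restrictions of scalars of split groups for which $p$ is good. This includes, for every $p$, all definite unitary groups which are general linear groups at the places above $p$. The polydiscs are explicit, and within our family of polydiscs we determine exactly which ones work. Groups such as $U(3)$ at an inert prime are not treated.

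\section{Analytic vectors and the kernel of $U_p$}\label{mainbody}
Everything in this section is local at $p$.

\subsection{Polydiscs and characters}
Let $\val$ be the valuation on $\overline{\Q}_p$ with $\val(p)=1$. Our coefficient field $L$ is a finite extension of $\Q_p$, containing the images of all embeddings $\tau$ of the finite extensions $E/\Q_p$ which occur below. We regard $E$ as a subset of the affine space over $L$ with coordinates $(z_\tau)_\tau$, by $z\mapsto(\tau(z))_\tau$. Write $\bE(r)$ for the open polydisc on which $\val(z_\tau)>r$ for all $\tau$, and $E(r)=E\cap\bE(r)$. For rational $r$, write $\bE[r]$ for the closed polydisc on which $\val(z_\tau)\ge r$ for all $\tau$. Algebraic operations on these spaces are performed coordinate by coordinate.

An analytic function on a polydisc with values in a Banach space is a power series, with coefficients in that space, which converges on the polydisc. A convergent power series in the $z_\tau$ which vanishes on a neighbourhood of $0$ in $E$ is zero. We will use this, and the identity principle on connected smooth rigid spaces, without comment.

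Let $\chi:\OO_E^\times\to L^\times$ be a continuous character. There are $s_\tau\in L$ with
\begin{equation}\label{germ}
\chi(1+z)=\prod_\tau(1+z_\tau)^{s_\tau}
\end{equation}
for all sufficiently small $z\in E$, the powers being given by the binomial series.

\begin{definition}
The \emph{analytic conductor} $c(\chi)$ is the least real number $c\ge0$ such that the function $z\mapsto\chi(1+z)$ on $E(c)$ extends to an analytic function on $\bE(c)$.
\end{definition}

The minimum exists because $\bE(c)$ is the union of the $\bE(c')$ with $c'>c$. The extension is the right hand side of (\ref{germ}), and it is a character of the group $1+\bE(c)$. Clearly $c(\chi\chi')\le\max(c(\chi),c(\chi'))$. If $e$ is an integer prime to $p$ then $c(\chi^e)=c(\chi)$, since the $e$th power map is an automorphism of $1+\bE(c)$ and of $1+E(c)$. Algebraic characters and their limits have analytic conductor $0$. A character of $\Z_p^\times$ of finite order and conductor $p^m>1$ has analytic conductor $m-1$.

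\subsection{Notation and hypotheses}\label{hyp}
Let
$$G=\prod_i\mathrm{Res}_{E_i/\Q_p}H_i,$$
where each $H_i$ is a split connected reductive group over a finite extension $E_i$ of $\Q_p$. Choose split maximal tori and Borel subgroups in the $H_i$. These give a torus $T$ and opposite unipotent subgroups $N$ and $\Nb$ of $G$. Let $\Phi$ be the disjoint union of the root systems of the $H_i$, the positive roots being those in $N$. For a root $\alpha$ of $H_i$ put $E_\alpha=E_i$. We have root subgroups $x_\alpha(E_\alpha)$ and coroots $\alpha^\vee$, which we also view in the simply connected cover $G^{\mathrm{sc}}$ of the derived group. We normalise $x_{\pm\alpha}$ to come from a homomorphism $\SL_2(E_\alpha)\to G^{\mathrm{sc}}(\Q_p)$.

We assume that $p$ is \emph{good} for $\Phi$. This means that $\Z\Phi^\vee/\Z\Psi$ has no $p$-torsion for any closed subsystem $\Psi\subset\Phi^\vee$ \cite[I.4]{SS}. It is no condition in type $A$. It excludes $2$ in the other classical types, $2$ and $3$ in the exceptional types, and also $5$ in type $E_8$.

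Let $T_0$ be the maximal compact subgroup of $T(\Q_p)$. A \emph{weight} is a continuous character $\kappa:T_0\to L^\times$. We fix one, and set
$$c_\alpha=c(\kappa\circ\alpha^\vee)=c_{-\alpha}.$$

\begin{lemma}\label{roots}
If $\alpha,\beta$ and $\alpha+\beta$ are roots then $c_{\alpha+\beta}\le\max(c_\alpha,c_\beta)$. Moreover, $\Phi$ has a base $\Delta$ such that every coroot $\alpha^\vee$ is an integral combination of the $\gamma^\vee$ with $\gamma\in\Delta$ and $c_\gamma\le c_\alpha$.
\end{lemma}
\begin{proof}
We may suppose that there is only one $H_i$. For $c\ge0$, the $\lambda\in\Z\Phi^\vee$ with $c(\kappa\circ\lambda)\le c$ form a subgroup. It contains $\lambda$ whenever it contains a multiple of $\lambda$ by an integer prime to $p$. Put $\Phi_c=\{\alpha:c_\alpha\le c\}$, so that $\Phi_c^\vee$ is a closed subsystem of $\Phi^\vee$. Since $p$ is good, a coroot in $\Q\Phi_c^\vee$ has a prime-to-$p$ multiple in $\Z\Phi_c^\vee$, and therefore lies in $\Phi_c^\vee$. Thus $\Phi_c=\Phi\cap\Q\Phi_c$, which proves the first claim.

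A base of the intersection of a root system with a subspace extends to a base of the whole system \cite[VI.1.7, Proposition 24]{Bou}. Applying this along the finite chain formed by the $\Phi_c$ gives $\Delta$.
\end{proof}

The base $\Delta$ need not consist of positive roots.

\subsection{Some analytic groups}
Inside $G^{\mathrm{sc}}$ define
$$\bT_\kappa=\prod_{\gamma\in\Delta}\gamma^\vee\bigl(1+\bE_\gamma(c_\gamma)\bigr).$$
The product is direct, as $G^{\mathrm{sc}}$ is simply connected. Hence $\kappa$, pulled back to $T_\kappa=\bT_\kappa\cap G^{\mathrm{sc}}(\Q_p)$, extends to an analytic character of $\bT_\kappa$. By Lemma \ref{roots}, $\bT_\kappa$ contains $\alpha^\vee(1+\bE_\alpha(c_\alpha))$ for every root $\alpha$.

Let $\mathscr{A}=\Hom(\Z\Phi,\R)$. For $a\in\mathscr{A}$ put
$$f_a(\alpha)=\alpha(a)+\tfrac12c_\alpha,$$
$$\bN_a=\prod_{\alpha>0}x_\alpha\bigl(\bE_\alpha(f_a(\alpha))\bigr),\qquad
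\bNb_a=\prod_{\alpha<0}x_\alpha\bigl(\bE_\alpha(f_a(\alpha))\bigr),\qquad
\bJ_a=\bNb_a\bT_\kappa\bN_a.$$
Thus $\bJ_a$ is an open polydisc in the big cell of $G^{\mathrm{sc}}$. We write $N_a$, $\Nb_a$ and $J_a=\Nb_aT_\kappa N_a$ for the intersections of these spaces with $G^{\mathrm{sc}}(\Q_p)$.

\begin{lemma}\label{group}
The spaces $\bN_a$, $\bNb_a$ and $\bJ_a$ are rigid analytic groups normalised by $T_0$. The first two are independent of the order of the factors.
\end{lemma}
\begin{proof}
We use the following fact \cite[Lemma 3.2]{Ro}. Consider a split group over a $p$-adic field, and a function $f$ from its roots to the value group, with $f(\alpha+\beta)\le f(\alpha)+f(\beta)$ and $f(\alpha)+f(-\alpha)>0$. Put $X_\alpha=\{x_\alpha(z):\val(z)\ge f(\alpha)\}$. Then $\prod_{\alpha>0}X_\alpha$ and $\prod_{\alpha<0}X_\alpha$ are groups, independent of the order. The group generated by all the $X_\alpha$ is
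$$\prod_{\alpha<0}X_\alpha\cdot T_f\cdot\prod_{\alpha>0}X_\alpha,$$
where $T_f$ is generated by the $\alpha^\vee(1+z)$ with $\val(z)\ge f(\alpha)+f(-\alpha)$.

It suffices to check the lemma on points over each finite extension $L'/L$, over which $G^{\mathrm{sc}}$ is split. For a root over $L'$ lying above $\alpha\in\Phi$, take for $f$ the least element of $\val(L'^\times)$ exceeding $f_a(\alpha)$. The hypotheses hold because $f_a(\alpha+\beta)\le f_a(\alpha)+f_a(\beta)$ by Lemma \ref{roots}, and $f_a(\alpha)+f_a(-\alpha)=c_\alpha\ge0$. Finally, $T_f\subset\bT_\kappa(L')$, and both $\bT_\kappa(L')$ and $T_0$ normalise each $X_\alpha$.
\end{proof}

In particular $J_a$ is a compact open subgroup of $G^{\mathrm{sc}}(\Q_p)$. A \emph{wall} in $\mathscr{A}$ is a hyperplane $f_a(\alpha)=m$, with $\alpha>0$ and $m\in\val(E_\alpha^\times)$. The walls form a locally finite family. We call $a$ \emph{regular} if it lies on none of them.

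\subsection{Analytic vectors and Hecke operators}
Let $\Pi$ be a Banach space over $L$ with a continuous linear action of $G(\Q_p)$. A vector \emph{has weight $\kappa$} if $T_0$ acts on it by $\kappa$. We call $v\in\Pi$ \emph{$\bNb_a$-analytic} if the map $\nb\mapsto\nb v$ on $\Nb_a$ is the restriction of an analytic function $\bNb_a\to\Pi$.

\begin{definition}
We write $\Pi_a(\kappa)$ for the space of $\bNb_a$-analytic vectors of weight $\kappa$ which are fixed by $N_a$.
\end{definition}

If $N'\subset N''$ are compact open subgroups of $N(\Q_p)$ and $N'$ fixes $v$, we set $\Tr_{N''/N'}v=\sum_{n\in N''/N'}nv$.

\begin{lemma}\label{trace}
Let $w$ be an $\bNb_a$-analytic vector of weight $\kappa$, fixed by an open subgroup $N'$ of $N_a$. Then $\Tr_{N_a/N'}w\in\Pi_a(\kappa)$.
\end{lemma}
\begin{proof}
Let $\mathscr{H}$ be the space of $v\in\Pi$ for which there is an analytic function $F_v:\bJ_a\to\Pi$ with $F_v(g)=gv$ for all $g$ in some open subgroup $J'$ of $J_a$. The function $F_v$ is unique. For $g\in J'$ we have $gF_v(x)=F_v(gx)$ for $x\in J'$, and hence for all $x\in\bJ_a$.

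For $g\in J_a$ and $v\in\mathscr{H}$ define
$$g\ast v=gF_v(g^{-1}).$$
If $x\in gJ'g^{-1}$ then $x(g\ast v)=g(g^{-1}xg)F_v(g^{-1})=gF_v(g^{-1}x)$. So $g\ast v\in\mathscr{H}$, with $F_{g\ast v}(x)=gF_v(g^{-1}x)$. It follows that $\ast$ is a linear action of $J_a$ on $\mathscr{H}$. We have $g\ast v=v$ if and only if $F_v(g^{-1})=g^{-1}v$, so this action is smooth.

The vector $w$ lies in $\mathscr{H}$, with $F_w(\nb tn)=\kappa(t)F(\nb)$, where $F$ extends its orbit map on $\Nb_a$. This formula shows that $g\ast w=w$ for $g$ in the group $T_\kappa\Nb_a$, and that $n\ast w=nw$ for $n\in N_a$. As $J_a=N_aT_\kappa\Nb_a$, the average $\tilde w$ of $w$ under the $\ast$-action of $J_a$ is its ordinary average under $N_a$. Since $\tilde w$ is $\ast$-invariant, $F_{\tilde w}(g)=g\tilde w$ on all of $J_a$, so $\tilde w$ is $\bNb_a$-analytic. It has weight $\kappa$ because $T_0$ normalises $N_a$. The trace is a multiple of $\tilde w$.
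\end{proof}

Call $t\in T(\Q_p)$ \emph{dominant} if $\val(\alpha(t))\ge0$ for all $\alpha>0$, and \emph{strictly dominant} if these inequalities are strict. For dominant $t$ we have the Hecke operator
\begin{equation}\label{Ut}
U_tv=\Tr_{N_a/tN_at^{-1}}(tv)=t\,\Tr_{t^{-1}N_at/N_a}v
\end{equation}
on $\Pi^{N_a}$, and $U_tU_{t'}=U_{tt'}$. We fix a strictly dominant $t_0$ and write $U_p=U_{t_0}$. A vector in $\Pi^{N_a}$ of weight $\kappa$ has \emph{finite slope} if it lies in a finite dimensional space of locally analytic, $N_a$-fixed vectors of weight $\kappa$ on which $U_p$ acts invertibly.

\begin{proposition}\label{continuation}
For every $a\in\mathscr{A}$, the space $\Pi_a(\kappa)$ is stable under the $U_t$, and contains all the finite slope vectors of weight $\kappa$ in $\Pi^{N_a}$.
\end{proposition}
\begin{proof}
We have $\nb tv=t(t^{-1}\nb t)v$ and $t^{-1}\bNb_at\subset\bNb_a$. So $tv$ is $\bNb_a$-analytic if $v$ is, and Lemma \ref{trace} gives the first claim.

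Let $V$ be a finite dimensional space as in the definition of finite slope. The polydiscs $t_0^{-j}\bNb_at_0^j$ shrink to the identity, so $t_0^jV$ consists of $\bNb_a$-analytic vectors for large $j$. By Lemma \ref{trace}, $V=U_p^jV\subset\Pi_a(\kappa)$.
\end{proof}

\subsection{The case of $\SL_2$}
In this subsection $E/\Q_p$ is finite, with ring of integers $\OO$, uniformiser $\varpi$ and residue field $k$ of order $q$. Let $R\subset\OO$ be a set of representatives for $k$ containing $0$. Put
$$n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\nb(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$
Let $\chi$ be a continuous character of $\OO^\times$, with analytic conductor $c$ and exponents $s_\tau$ as in (\ref{germ}). If $c=0$ put $r=0$. If $c>0$ let $r$ be any rational number with $0<r<c$.

\begin{proposition}\label{rankone}
Let $v$ be a vector in a Banach representation of $\SL_2(E)$. Suppose that $v$ is fixed by $n(\varpi\OO)$, that $h(t)v=\chi(t)v$ for $t\in\OO^\times$, and that the map $x\mapsto\nb(x)v$ on $E\cap\bE[r]$ extends to an analytic function $F$ on $\bE[r]$. If $\sum_{u\in R}n(u)v=0$, then $v=0$.
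\end{proposition}

We first record a special case of a theorem of Howlett and Lehrer \cite{HL}.

\begin{lemma}\label{radon}
Let $\phi$ be a function from $k^2\setminus\{0\}$ to a field of characteristic zero, whose sum over every affine line not containing $0$ vanishes. Then $\phi=0$.
\end{lemma}
\begin{proof}
Let $S$ be the sum of all the values of $\phi$. Summing over the $q+1$ lines through a point $P\ne0$ gives
$$q\phi(P)+S=\sum_{\lambda\in k^\times}\phi(\lambda P).$$
So $\phi(P)$ depends only on $k^\times P$. The right hand side is then $(q-1)\phi(P)$, whence $\phi(P)=-S$. A constant function with sum zero over a line is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rankone}]
Suppose $v\ne0$, and choose a continuous linear form $\ell$ with $\ell(v)\ne0$. If $c>0$ we increase $r$ so that $\val(E^\times)$ does not meet $[r,c)$.

We have the matrix identity
$$\nb(x)n(u)=n(u)\,\nb\Bigl(\frac{x}{1-ux}\Bigr)\,h(1-ux)\,n\Bigl(\frac{-u^2x}{1-ux}\Bigr).$$
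Put $\phi_u(x)=\ell\bigl(n(u)F(x/(1-ux))\bigr)$. Applying $\nb(x)$ and then $\ell$ to the relation $\sum_un(u)v=0$, we get
\begin{equation}\label{relation}
\sum_{u\in R}\chi(1-ux)\phi_u(x)=0\qquad\text{for }x\in\varpi\OO\cap\bE[r].
\end{equation}
The $\phi_u$ are analytic on the connected affinoid $\Omega=\prod_\tau\Omega_\tau$, where
$$\Omega_\tau=\{x_\tau:\val(x_\tau)\ge r,\ \val(1-\tau(u)x_\tau)=0\text{ for all }u\in R\}.$$
When $c>0$ this is just $\bE[r]$. Note that $\phi_0(0)=\ell(v)\ne0$.

\medskip\noindent\emph{Step 1: if $c>0$ then every series $(1+z)^{s_\tau}$ converges for $\val(z)\ge r$, and if $c=0$ then every $s_\tau$ is an integer.}

Consider the formal power series $e_u=\prod_\tau(1-\tau(u)x_\tau)^{s_\tau}$. By (\ref{relation}) they are linearly dependent over the fraction field $K$ of the ring of analytic functions on $\Omega$. Their logarithmic derivatives lie in $K$, so we can use the familiar argument of Kolchin and Ostrowski. Take a shortest relation $\sum b_ue_u=0$ with $b_u\in K^\times$, divide it by one of its terms, and apply $\partial/\partial x_\tau$. The result is a shorter relation, so each of its terms vanishes. This holds for all $\tau$, so the ratios of the terms of the original relation are constant. Therefore $e_u/e_{u'}\in K$ for some $u\ne u'$.

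Fix $\tau$, and drop it from the notation. Write $e_u/e_{u'}$ as a quotient of analytic functions, clear the denominator, and compare the terms of lowest order in the other variables. This shows that
$$g(x)=\Bigl(\frac{1-ux}{1-u'x}\Bigr)^{s}$$
is the expansion at $0$ of a meromorphic function on $\Omega_\tau$. Its logarithmic derivative has no poles there, so $g$ is a unit.

If $c>0$, the substitution $1+z=(1-ux)/(1-u'x)$ is an automorphism of the disc $\Omega_\tau$, because $u-u'$ is a unit. So $(1+z)^s$ converges on that disc.

If $c=0$, the reduction of $\Omega_\tau$ is the affine line with the points $1/y$ removed, for $y\in R\setminus\{0\}$. So we can write
$$g=\lambda\,(1+b)\prod_{y\ne0}(1-yx)^{m_y},$$
with $\lambda$ constant, $m_y\in\Z$, and $b$ of supremum norm less than $1$. The form $d\log(1+b)$ is exact, so its residue at each of the removed discs is zero. Taking the residue of $dg/g$ at the disc around $1/u$, or around $1/u'$ if $u=0$, we find that $s\in\Z$.

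\medskip\noindent\emph{Step 2: the case $c>0$.}

By Step 1 we may define a character
$$\theta(1+z)=\chi(1+z)\prod_\tau(1+z_\tau)^{-s_\tau},\qquad z\in E,\ \val(z)\ge r.$$
It is trivial for $\val(z)>c$, and it is non-trivial by the minimality of $c$. Our choice of $r$ then forces $c=\val(\varpi^m)$ for some $m\ge1$. Moreover $\psi(y)=\theta(1+\varpi^my)$ is a non-trivial additive character of $k$.

The $e_u$ are analytic on $\Omega$. On the coset $x\in\varpi^m(y+\varpi\OO)$, equation (\ref{relation}) reads
$$\sum_{u\in R}\psi(-uy)\,e_u\phi_u=0.$$
This therefore holds on all of $\Omega$, for every $y\in k$. By Fourier inversion on $k$, each $e_u\phi_u$ is zero. This contradicts $\phi_0(0)\ne0$.

\medskip\noindent\emph{Step 3: the case $c=0$.}

Now the $s_\tau$ are integers. Write $t^s=\prod_\tau t_\tau^{s_\tau}$, so that $\chi(t)=t^s$ for $t\in1+\varpi\OO$. Let $\epsilon_1,\epsilon_2$ be the standard basis of $\OO^2$, and let $I$ be the stabiliser in $\SL_2(\OO)$ of $\epsilon_2$ modulo $\varpi$. Let $D\subset\bE[0]^2$ be the affinoid of vectors $(\eta_1,\eta_2)$ for which every coordinate of $\eta_1$ is a unit. It is stable under $I$. Any intersection of its finitely many translates under $\SL_2(\OO)$ is the tube of a non-empty affine open subset of an affine space, so is non-empty and connected.

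For $g\in\SL_2(\OO)$ define an analytic function on $gD$ by
$$F_g(g\eta)=\eta_1^s\,\ell\bigl(gF(\eta_2/\eta_1)\bigr).$$
An element of $I$ has the form $\nb(y)h(t)n(z)$ with $y\in\OO$, $t\in1+\varpi\OO$ and $z\in\varpi\OO$, and its first column is $(t,yt)$. Hence
\begin{equation}\label{column}
F_g(\gamma\epsilon_1)=\ell(\gamma v)\qquad\text{for }\gamma\in gI.
\end{equation}
The vectors $\gamma\epsilon_1$ fill an open subset of $\OO^2$, so $F_g$ depends only on $gI$. In other words, it depends only on the image of $g\epsilon_2$ in $k^2\setminus\{0\}$.

If $\gamma\equiv g$ modulo $\varpi$, then $\gamma n(u)\in gn(u)I$ and $\gamma n(u)\epsilon_1=\gamma\epsilon_1$. So (\ref{column}) gives
$$\sum_{u\in R}F_{gn(u)}(\gamma\epsilon_1)=\ell\Bigl(\gamma\sum_{u\in R}n(u)v\Bigr)=0.$$
Thus $\sum_uF_{gn(u)}$ vanishes on the connected affinoid $\bigcap_ugn(u)D$. In particular it vanishes on the intersection $D'$ of all the translates of $D$.

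The vectors $gn(u)\epsilon_2=g(u\epsilon_1+\epsilon_2)$ reduce to an affine line in $k^2$ not containing $0$, and every such line arises from some $g$. Applying Lemma \ref{radon} at each point of $D'$, we see that every $F_g$ vanishes on $D'$. So $F_1$ vanishes on $D$, and $\ell(v)=F_1(\epsilon_1)=0$. This is a contradiction.
\end{proof}

\subsection{Crossing the walls}
The main local result follows by applying Proposition \ref{rankone} repeatedly.

\begin{theorem}\label{local}
Let $G$ be as in section \ref{hyp}, let $\Pi$ be a Banach representation of $G(\Q_p)$, let $\kappa$ be any weight and let $a\in\mathscr{A}$ be regular. Then $\Tr_{N'/N_a}$ is injective on $\Pi_a(\kappa)$ for every compact open subgroup $N'\supset N_a$ of $N(\Q_p)$. In particular, $U_t$ is injective on $\Pi_a(\kappa)$ for every dominant $t$.
\end{theorem}
\begin{proof}
Choose $\xi\in\mathscr{A}$ with $\alpha(\xi)>0$ for all $\alpha>0$, such that no point of the ray $a(y)=a-y\xi$, $y\ge0$, lies on two walls. This is possible because $a$ is regular, so that we need only avoid countably many hyperplanes. As $y$ increases the polydiscs $\bNb_{a(y)}$ shrink, and the groups $N_{a(y)}$ grow and exhaust $N(\Q_p)$.

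Let $v\in\Pi_a(\kappa)$ be non-zero and put $v_y=\Tr_{N_{a(y)}/N_a}v$. By Lemma \ref{trace}, $v_y\in\Pi_{a(y)}(\kappa)$. By transitivity of the trace, it suffices to show that $v_y\ne0$ for all $y$.

Let $0<y_1<y_2<\cdots$ be the parameters at which the ray meets a wall. The group $N_{a(y)}$, and so the vector $v_y$, is constant on $[0,y_1]$ and on each interval $(y_i,y_{i+1}]$. Suppose that $w=v_{y_i}$ is non-zero. Let $\alpha$ be the unique positive root with $m=f_{a(y_i)}(\alpha)\in\val(E_\alpha^\times)$, and choose $\lambda\in E_\alpha$ of valuation $m$. With $R$ a set of representatives for the residue field of $E_\alpha$, Lemma \ref{group} gives
$$v_{y_{i+1}}=\sum_{u\in R}x_\alpha(\lambda u)w.$$

Let $\SL_2(E_\alpha)$ act on $\Pi$ through the homomorphism with $n(u)\mapsto x_\alpha(\lambda u)$ and $\nb(x)\mapsto x_{-\alpha}(x/\lambda)$. Then $w$ is fixed by $n(\varpi\OO)$, and $h(t)$ acts on it by $\kappa(\alpha^\vee(t))$. For small $\delta>0$ we have $w=v_{y_i-\delta}$, so $w$ is $\bNb_{a(y_i-\delta)}$-analytic. Since
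$$f_{a(y_i-\delta)}(-\alpha)=c_\alpha-m-\delta\alpha(\xi),$$
the map $x\mapsto\nb(x)w$ is analytic on $\bE_\alpha(c_\alpha-\delta\alpha(\xi))$. Proposition \ref{rankone} now shows that $v_{y_{i+1}}\ne0$. This proves the first claim by induction, and the second follows from (\ref{Ut}).
\end{proof}

\section{Applications}\label{apps}
Let $\mathscr{G}/\Q$ be a connected reductive group with $\mathscr{G}(\R)$ compact, such that $G=\mathscr{G}_{\Q_p}$ is as in section \ref{hyp}. Fix a compact open subgroup $K^p\subset\mathscr{G}(\A_f^p)$. From now on $\Pi$ is the space of continuous $L$-valued functions on the compact space
$$Y=\mathscr{G}(\Q)\backslash\mathscr{G}(\A_f)/K^p,$$
with $G(\Q_p)$ acting by right translation.

\subsection{A criterion for finite slope}
Fix $\kappa$ and $a$. An \emph{overconvergent form} of weight $\kappa$ is a locally analytic function $f$ on $Y$ with $f(ytn)=\kappa(t)f(y)$ for $t\in T_0$ and $n\in N_a$. Sending $f$ to the family of functions $\nb\mapsto f(y\nb)$ gives the usual description of such forms by means of a coefficient module. We write $S_a(\kappa)=\Pi_a(\kappa)$ for the space of forms which converge on the polydisc $\bNb_a$.

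Put $I_a=\Nb_aT_0N_a$, a compact open subgroup of $G(\Q_p)$. If $K^p$ is small enough then $I_a$ acts freely on $Y$. Let $y_1,\dots,y_d$ be representatives for its orbits. By Lemma \ref{group} and the analyticity of $\kappa$ on $\bT_\kappa$, we then have an isomorphism
\begin{equation}\label{iso}
S_a(\kappa)\cong\OO(\bNb_a)^d,\qquad f\mapsto\bigl(f(y_i\nb)\bigr)_i,
\end{equation}
where $\OO(\bNb_a)$ is the Fr\'echet space of analytic functions on $\bNb_a$.

\begin{theorem}\label{global}
Let $\kappa$ be any weight.
\begin{enumerate}
\item If $a$ is regular, then $U_p$ is injective on $S_a(\kappa)$. An overconvergent $U_p$-eigenform of weight $\kappa$ has finite slope if and only if it lies in $S_a(\kappa)$.
\item If $a$ lies on a wall and $K^p$ is small enough, then the kernel of $U_p$ on $S_a(\kappa)$ is infinite dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Theorem \ref{local} and Proposition \ref{continuation}.

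For the second, take $\xi$ with $\alpha(\xi)>0$ for all $\alpha>0$, and put $b=a-\delta\xi$. For small $\delta>0$ we have $\Nb_b=\Nb_a$, while $N_b$ is independent of $\delta$ and satisfies
$$N_a\subsetneq N_b\subset t_0^{-1}N_at_0.$$
Let $f\in S_a(\kappa)$, and let $f'$ be its average under $N_b$. By Lemma \ref{trace}, $f'$ is $\bNb_b$-analytic for all small $\delta$. The union of these polydiscs is $\bNb_a$, so $f'\in S_a(\kappa)$. By (\ref{Ut}), $U_p(f-f')=0$.

Take $K^p$ so small that $I_b$ acts freely on $Y$. By (\ref{iso}), the forms in $S_a(\kappa)$ supported on $y_1I_a$ make up an infinite dimensional space. The support of a non-zero form in this space is not stable under $N_b$. So $f\mapsto f-f'$ is injective on it.
\end{proof}

For example, let $G=\mathrm{PGL}_2$ and let $\kappa$ be algebraic. The regular $a$ with $N_a=N(\Z_p)$ correspond to the open discs of radius strictly between $p^{-1}$ and $1$. This interval plays the role of the range $1/(p+1)<r<p/(p+1)$ in the introduction.

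The theorem also shows that, for regular $a$, every finite dimensional $U_p$-stable subspace of $S_a(\kappa)$ consists of forms of finite slope. This applies to any finite dimensional eigenspace for the Hecke operators away from $p$.

\subsection{Analytic forms on unitary groups}
For unitary groups and weights with all $c_\alpha=0$, injectivity holds on a larger space, namely the analytic forms of Iwahori level considered in \cite{Ch}. Suppose that $H_i=\GL_{n_i}$ for all $i$. Let $N_0$ be the group of integral upper triangular unipotent matrices. Let $S^{\mathrm{an}}(\kappa)$ be the space of $N_0$-fixed $f\in\Pi$ of weight $\kappa$ whose orbit map is analytic on the closed polydisc of lower triangular unipotent matrices congruent to $1$ modulo the uniformisers of the $E_i$. We define the $U_t$ using $N_0$.

\begin{theorem}\label{unitary}
Suppose that $c_\alpha=0$ for all $\alpha$, as is the case for algebraic weights and their limits. Then every $U_t$ is injective on $S^{\mathrm{an}}(\kappa)$.
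\end{theorem}
\begin{proof}
The proof of Lemma \ref{trace} applies with $\bJ_a$ replaced by the affinoid subgroup of $G^{\mathrm{sc}}$ consisting of integral matrices which are upper triangular unipotent modulo the uniformisers. So the $U_t$ preserve $S^{\mathrm{an}}(\kappa)$. By multiplicativity, it suffices to treat $t=\mathrm{diag}(\varpi,\dots,\varpi,1,\dots,1)$ in a single factor $\GL_n(E)$.

List the roots $\beta$ with $\beta(t)=\varpi$ as $\beta_1,\dots,\beta_m$, in order of non-increasing height. Their root subgroups commute. For non-zero $f\in S^{\mathrm{an}}(\kappa)$, put
$$f_0=f,\qquad f_j=\sum_{u\in R}x_{\beta_j}(u/\varpi)f_{j-1}.$$
Then $U_tf=tf_m$. Suppose that $f_{j-1}\ne0$, and set $\alpha=\beta_j$. The vector $f_{j-1}$ has weight $\kappa$ and is fixed by $x_\alpha(\OO)$. By Proposition \ref{rankone}, we will have $f_j\ne0$ once we know that $x\mapsto x_{-\alpha}(\varpi x)f_{j-1}$ is analytic on $\bE[0]$.

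Let $\Theta$ be the set of positive roots $\gamma$ with $s_\alpha\gamma>0$, where $s_\alpha$ is the reflection in $\alpha$. It is closed under addition. If $\gamma\in\Theta$ and $\gamma-\alpha$ is a root, then $\gamma-\alpha=s_\alpha\gamma\in\Theta$. Also $\Theta$ contains $\beta_i$ for $i<j$, since $s_\alpha\beta_i$ is either $\beta_i$ or $\beta_i-\alpha$, and so has non-negative height. Consider the groups
$$Q_0=\prod_{\gamma\in\Theta}x_\gamma(\OO),\qquad Q=Q_0\prod_{i<j}x_{\beta_i}(\varpi^{-1}\OO).$$
By the commutator relations, both are normalised by $x_{-\alpha}(\varpi\OO)$. As $f_{j-1}=\sum_{g\in Q/Q_0}gf$, it follows that
$$x_{-\alpha}(\varpi x)f_{j-1}=\sum_{g\in Q/Q_0}g\,x_{-\alpha}(\varpi x)f\qquad\text{for }x\in\OO,$$
where we may use coset representatives independent of $x$. The right hand side is analytic on $\bE[0]$.
\end{proof}

\subsection{Density of the forms of finite slope}
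Gouv\^ea and Mazur \cite{GM} asked whether overconvergent modular forms can be expanded in eigenforms of finite slope. Loeffler \cite{Lo1} proved this for $p=2$, tame level $1$ and weight $0$, for a range of radii. We end with a partial result on the density of finite slope forms in any rank. It does not decide the question for any particular algebraic weight.

Fix a character $\kappa_0$ of $T_0$ of finite order. Let $\mathscr{K}$ be the closure, for uniform convergence on $T_0$, of the set of weights $\kappa_0\lambda$ with $\lambda$ algebraic. It is compact. The $c_\alpha$ are constant on $\mathscr{K}$, and so are the walls and the groups $\bJ_a$. Fix a regular $a$, and assume that $I_a$ acts freely on $Y$.

\begin{theorem}\label{density}
The set of $\kappa\in\mathscr{K}$ for which the forms of finite slope are dense in $S_a(\kappa)$ is a dense $G_\delta$ subset of $\mathscr{K}$.
\end{theorem}
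\begin{proof}
We use (\ref{iso}) to identify all the $S_a(\kappa)$ with one Fr\'echet space. Its topology is defined by the supremum norms on an increasing sequence of closed polydiscs exhausting $\bNb_a$. Let $B$ be its completion for one of these norms. Discarding finitely many polydiscs, we may assume that the one defining $B$ contains $\bNb_b$, where $b$ is so close to $a$ that $N_b=N_a$, $\Nb_b=\Nb_a$ and $t_0^{-1}\bNb_at_0\subset\bNb_b$.

By Lemma \ref{trace}, $U_p$ in weight $\kappa$ maps $B$ into $S_a(\kappa)$. In the coordinates (\ref{iso}) it is a finite sum of composition operators independent of $\kappa$, each multiplied by the value of $\kappa$ on a fixed analytic map into $T_0\bT_\kappa$. It is therefore a compact operator on $B$, varying norm-continuously with $\kappa\in\mathscr{K}$, and its finite slope vectors are the forms of finite slope.

Let $P$ be a $d$-tuple of polynomials on $\Nb$, and let $j\ge1$. Let $\mathscr{K}(B,P,j)$ be the set of $\kappa\in\mathscr{K}$ for which some form of finite slope lies at distance less than $1/j$ from $P$ in $B$. This set is open. Indeed, if $\sigma$ is not a slope at a given weight, then near that weight the factor of slope less than $\sigma$ of the characteristic power series varies continuously, and so does its Riesz projector \cite[\S A4]{Col}.

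The set is also dense. For a dominant algebraic weight $\lambda$, let $V_\lambda$ be the irreducible algebraic representation with highest weight vector $v_\lambda$ of weight $\lambda$. Let $\mathscr{P}_\lambda$ be the space of polynomials $\nb\mapsto\ell(\nb v_\lambda)$ with $\ell\in V_\lambda^*$. Under (\ref{iso}), $\mathscr{P}_\lambda^d$ is the space of forms in $S_a(\kappa_0\lambda)$ which generate a finite dimensional module over the Lie algebra of $G$. So it is stable under $U_p$, and by Theorem \ref{global} it consists of forms of finite slope. A given polynomial lies in $\mathscr{P}_\lambda$ for all $\lambda$ sufficiently far from the walls of the dominant chamber. The corresponding weights $\kappa_0\lambda$ are dense in $\mathscr{K}$, because $\lambda\mu^{m!}$ tends to $\lambda$ as $m\to\infty$, for any algebraic $\lambda$ and any strictly dominant $\mu$.

Now let $P$ run through a countable set of tuples of polynomials which is dense in $\OO(\bNb_a)^d$. The set in the statement is the intersection of the countably many sets $\mathscr{K}(B,P,j)$, and we conclude by Baire's theorem.
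\end{proof}

\end{document}
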